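\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{introTheorem}{Theorem}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}
\newtheorem{introProp}[introTheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introDef}[introTheorem]{Definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Zeroes}{Zeroes}
\newcommand{\mot}{\mathrm{mot}}

\title[Strong Monodromy Conjecture for linear sections]{The Strong Monodromy Conjecture for general linear sections of homogeneous polynomials}
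\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bertini theorem for the Strong Monodromy Conjecture. Let $f$ be the restriction of a homogeneous polynomial $F$ of degree $d$ to a general $n$-dimensional subspace. We show that $-n/d$ is a root of the Bernstein--Sato polynomial of $f$ in two situations: when the singularities of $F$ are locally conical and its Hessian has rank greater than $n$; and, for arbitrary singularities, when a component of $\{F=0\}$ has a dual variety of dimension at least $n-1$. In both, the motivic conjecture for $F$ away from the origin implies it for $f$ everywhere. In particular, the conjecture holds for general determinantal, symmetric determinantal and Pfaffian hypersurfaces, of every degree and dimension, and for their unions with arbitrary multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

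A nonconstant polynomial $f\in\CC[x_1,\dots,x_n]$ determines two finite sets of negative rational numbers. One comes from differential operators: the roots of the Bernstein--Sato polynomial $b_f(s)$. The other comes from arcs: the poles of the motivic zeta function $Z_f^{\mot}(s)$ of Denef and Loeser \cite{DL}. The Strong Monodromy Conjecture asserts that the second set lies in the first.

Loeser settled the case $n=2$ in \cite{Loeser}. Davis and Yang \cite{DY} and Wu \cite{Wu} recently proved the conjecture for hyperplane arrangements. For arbitrary $f$, Esterov \cite{Esterov} treats the poles of order at least $n-1$. Budur, Shi and Zuo \cite{BSZ} show that each divisor on the log canonical modification contributes a root, necessarily in $[-1,0)$.

When $f$ is homogeneous of degree $d$, the origin contributes one new candidate pole, $-n/d$. Bath and Veys \cite{BV} and Saito \cite{Saito} decide whether it is a root when the reduced projective hypersurface has isolated quasi-homogeneous singularities. The conjecture for this class in three variables is deduced in \cite{BV}. Their criteria rest on logarithmic derivations, and so on strong restrictions on the singular locus.

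We produce this root by another mechanism. It works in any dimension, permits singular loci of large dimension, and does not require $n/d\leq1$. We do not reach all homogeneous polynomials: the price is that $f$ must be a general linear section. The following notion appears in our hypotheses.

\begin{introDef}\label{def-conical}
Let $D$ be an effective divisor on a projective space. A point $p\in D$ is \emph{conical} if, in some analytic coordinates centered at $p$, the divisor is defined by a homogeneous polynomial $h$. We call $D$ \emph{locally conical} if all its points are conical.

We always write $h=h(X_1,\dots,X_c)$ in as few variables as possible, and put $m=\deg h$. The \emph{stratum} of $p$ is the smooth germ $S=\{X=0\}$ of codimension $c$. It is the locus near $p$ where $D$ has multiplicity $m$.
\end{introDef}

Hyperplane arrangements and the generic determinant are locally conical. Here is our main result.

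\begin{introTheorem}\label{thm-main}
Let $F$ be homogeneous of degree $d$ on a vector space $W$, with divisor $D\subset\PP(W)$, and let $n\geq2$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item the Hessian matrix of $F$ has generic rank greater than $n$, and $D$ is locally conical outside a closed subset of codimension greater than $n$ in $\PP(W)$;
\item some irreducible component of $D$ has a dual variety of dimension at least $n-1$.
\end{enumerate}
Let $f$ be the restriction of $F$ to a general $n$-dimensional subspace. Then $-n/d$ is a root of $b_f(s)$. If $F$ satisfies the Strong Monodromy Conjecture away from the origin (Definition \ref{def-SMC}), then $f$ satisfies it, both globally and locally at $0$.
\end{introTheorem}

Case (b) places no condition on the singularities. Case (a) gives an unconditional statement for a classical family.

\begin{introTheorem}\label{thm-det}
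Let $A_1,\dots,A_r$ be matrices of linear forms in $n$ variables, each square, symmetric, or skew-symmetric of even size, and otherwise general. Let $g_i$ be the determinant of $A_i$, or its Pfaffian in the skew case. For any fixed positive integers $a_1,\dots,a_r$, the polynomial $g_1^{a_1}\cdots g_r^{a_r}$ satisfies the Strong Monodromy Conjecture, both globally and locally at $0$.
\end{introTheorem}

For a single square matrix of size $d$ and $5\leq n<d^2$, the projective hypersurface is singular in dimension $n-5$. As soon as $n>d$, the root $-n/d$ lies below the range covered by \cite{BSZ}.

\begin{convention}
Polynomials and divisors may be non-reduced. \emph{General} means belonging to a suitable dense Zariski open set.
\end{convention}

\bigskip

Our strategy starts, like that of \cite{BV}, by isolating the one pole that matters.

\begin{introProp}\label{prop-criterion}
Let $F$ be homogeneous of degree $d$ and satisfy the Strong Monodromy Conjecture away from the origin. Let $f$ be its restriction to a general $n$-dimensional subspace. If $b_f(-n/d)=0$, then $f$ satisfies the conjecture, both globally and locally at $0$.
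\end{introProp}

We may regard $f$ as a hyperplane section of a form in $n+1$ variables. Two tasks remain.
\begin{enumerate}[label=\emph{Step} \arabic*.]
\item Let the hyperplane move until it is tangent to a stratum, and detect the root in the local geometry of that tangency.
\item Show that a suitable tangency exists.
\end{enumerate}

Call a form $h$ \emph{nondegenerate} if the partial derivatives of $\log h$ are algebraically independent. In degree at least two this says $\det\Hess h\neq0$. Call a hyperplane $H$ \emph{simply tangent} to $S$ at $p$ if $p\in H$ and a local equation of $H$, restricted to $S$, has a nondegenerate critical point at $p$. When $S$ is a point, every hyperplane through it qualifies. The next result accomplishes Step 1.

\begin{introTheorem}\label{thm-tangency}
Let $F$ be homogeneous of degree $d$ in $n+1\geq3$ variables. Let $p$ be a conical point of its divisor, with data $h,c,m,S$. Suppose that $h$ is nondegenerate, that some hyperplane is simply tangent to $S$ at $p$, and that
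\begin{equation}\label{eqn-epsilon}
\epsilon:=\frac{n+c}{2}-\frac{mn}{d}>0.
\end{equation}
Then $b_f(-n/d)=0$, where $f$ is the restriction of $F$ to a general hyperplane.
\end{introTheorem}

Only one point of the divisor is involved here. The idea is that a small cycle collapses at $p$ as the hyperplane $H_t$ becomes tangent, and the period of $f^{-n/d}$ over it behaves like $t^{\epsilon-1}$. Certifying roots by nonzero periods is classical, see \cite{Loeser, BSY}. We replace the cycle by a formal Laplace integral, which spares us any non-resonance assumption. The calculation is in the spirit of the microlocal calculus of \cite{SKKO}.

Inequality \eqref{eqn-epsilon} can fail at a given stratum. For Step 2 we show that it holds on average along a polar curve, by a count of Pl\"ucker type.

\begin{introTheorem}\label{thm-stratum}
Let $F$ be homogeneous of degree $d$ in $n+1\geq3$ variables, with $\det\Hess F\neq0$ and locally conical divisor. Then some point satisfies all the hypotheses of Theorem \ref{thm-tangency}, with $\epsilon\geq m/d$.
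\end{introTheorem}

\bigskip

Section 2 fixes definitions and proves Proposition \ref{prop-criterion}. Sections 3 and 4 prove Theorems \ref{thm-tangency} and \ref{thm-stratum}. Section 5 deduces Theorems \ref{thm-main} and \ref{thm-det}.

\section{Bernstein--Sato polynomials and motivic zeta functions}

\subsection{Bernstein--Sato polynomials}

Let $\mathbb{A}_n$ be the Weyl algebra, graded by $\deg x_i=1$ and $\deg\partial_i=-1$. For a nonzero polynomial $g$, the polynomial $b_g(s)$ is the monic one of least degree with $b_g(s)g^s\in\mathbb{A}_n[s]\cdot g^{s+1}$ \cite{Bernstein}. Using germs of analytic operators at $p$ defines $b_{g,p}(s)$.

\begin{remark}\label{rmk-facts}
We use these standard facts.
\begin{enumerate}[label=(\alph*)]
\item The polynomial $b_{g,p}$ is unchanged when $g$ is multiplied by a unit or pulled back along a submersion. It is divisible by $b_{g,p'}$ for $p'$ near $p$.
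\item We have $b_g=\operatorname{lcm}_p b_{g,p}$. For homogeneous $g$ this equals $b_{g,0}$.
\item For a positive integer $a$, the polynomial $b_{g,p}(as)$ divides $b_{g^a,p}(s)$. Indeed, $g^{as+a}$ is a multiple of $g^{as+1}$.
\end{enumerate}
\end{remark}

We also need functional equations in families.

\begin{lemma}\label{lem-family}
Let $(f_a)_{a\in B}$ be an algebraic family of forms of degree $d$ in $n$ variables, not all zero, over an irreducible affine variety $B$. There are $b(s)\in\CC[s]$, a nonzero $q\in\CC[B]$, and $P\in\CC[B]\otimes\mathbb{A}_n[s]$ of degree $-d$, such that $b_{f_a}=b$ whenever $q(a)\neq0$, and
\begin{equation}\label{eqn-family}
q(a)\,b(s)f_a^s=P_a\,f_a^{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \cite{Leykin}, polynomials of bounded degree have finitely many Bernstein--Sato polynomials, each occurring on a constructible set. So $b_{f_a}$ equals a fixed $b$ on a dense open subset of $B$.

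Consider the equation $b(s)f_a^s=Pf_a^{s+1}$, with $P$ of total degree at most $k$ in $x,\partial,s$. It is a finite linear system with coefficients in $\CC[B]$, solvable on a constructible set $B_k$. Since $\CC$ is uncountable, some $B_k$ is dense. That system is then solvable over $\CC(B)$. Clear denominators, keep the part of degree $-d$, and enlarge the zero set of $q$ if necessary.
\end{proof}

\subsection{The motivic zeta function}

Let $\mathcal{M}_\CC$ be the Grothendieck ring of complex varieties with the class $\LL$ of the affine line inverted. Let $g$ be a nonzero regular function on a smooth connected variety $X$. Choose an embedded resolution $\pi\colon Y\to X$ of $\{g=0\}$, and write
\[
\operatorname{Div}(g\circ\pi)=\sum_iN_iE_i,\qquad K_{Y/X}=\sum_i(\nu_i-1)E_i.
\]
Let $E_I^\circ$ be the set of points lying on exactly the $E_i$ with $i\in I$. For a locally closed $A\subset X$, set
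\begin{equation}\label{eqn-zeta}
Z^{\mot}_{g,A}(s)=\LL^{-\dim X}\sum_I\,[E_I^\circ\cap\pi^{-1}(A)]\prod_{i\in I}\frac{\LL-1}{\LL^{\nu_i+N_is}-1}\ \in\ \mathcal{M}_\CC[[\LL^{-s}]].
\end{equation}
This is the motivic integral of $\LL^{-s\ord g}$ over arcs based in $A$, so it does not depend on $\pi$ \cite{DL}. The choices $A=X$ and $A=\{0\}$ give $Z_g^{\mot}$ and $Z_{g,0}^{\mot}$.

For $R\subset\QQ_{<0}$, we say that a series \emph{has its poles in $R$} if it belongs to
\[
\mathcal{M}_\CC\bigl[\LL^{-s},\ (1-\LL^{-\nu-Ns})^{-1}\ :\ \nu,N\in\mathbb{Z}_{>0},\ -\nu/N\in R\bigr].
\]

\subsection{The Strong Monodromy Conjecture}

\begin{define}\label{def-SMC}
The function $g$ satisfies the Strong Monodromy Conjecture \emph{along $A$} if $Z^{\mot}_{g,A}(s)$ has its poles in $\bigcup_{p\in A}\Zeroes(b_{g,p})$. The global and local conjectures are the cases $A=X$ and $A=\{0\}$. A form on $W$ satisfies the conjecture \emph{away from the origin} if it does so along every locally closed $A\subset W\setminus0$.
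\end{define}

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
Write $f=F|_V$ and $A=V\setminus0$. Homogeneity gives $Z^{\mot}_{f,0}=\LL^{-n-ds}Z_f^{\mot}$, see \cite[\S2.3]{BV}. Since $Z_f^{\mot}=Z^{\mot}_{f,0}+Z^{\mot}_{f,A}$, we get
\begin{equation}\label{eqn-cone}
Z_f^{\mot}(s)=\frac{Z^{\mot}_{f,A}(s)}{1-\LL^{-n-ds}}.
\end{equation}

Fix an embedded resolution $\pi$ for $F$ on $W\setminus0$. The group $\mathrm{GL}(W)$ is transitive on $W\setminus0$. By Kleiman's transversality theorem \cite{Kleiman}, for general $V$ the preimage $\pi^{-1}(A)$ is smooth of dimension $n$ and transverse to all $E_I^\circ$. It is thus an embedded resolution for $f$ on $A$. By adjunction the numerical data are unchanged. Hence $Z^{\mot}_{f,A}$ and $Z^{\mot}_{F,A}$ differ by a power of $\LL$.

By \eqref{eqn-cone} and our hypotheses, it remains to show that $b_{F,p}$ divides $b_f$ for all $p\in A$. Write $W=V_0\oplus V_1$ with $\dim V_0=n$. Apply Lemma \ref{lem-family} to $f_a(x)=F(x,ax)$, where $a\in\operatorname{Hom}(V_0,V_1)$. We may take $V$ to be the graph of some $a$ with $q(a)\neq0$. Near that value of $a$, \eqref{eqn-family} is a functional equation for the pullback of $F$ along $(x,a)\mapsto(x,ax)$. This map is a submersion where $x\neq0$. So Remark \ref{rmk-facts} gives $b_{F,p}\mid b=b_f$.
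\end{proof}

\section{Tangent hyperplanes and a root of the Bernstein--Sato polynomial}

Throughout this section $\lambda=n/d$. We build a linear functional that behaves like integration over a vanishing cycle, and apply it to the functional equation.

\subsection{Nondegenerate forms and a lemma}

Let $h\in\CC[X_1,\dots,X_c]$ be a nondegenerate form. Put
\[
M_h=\mathbb{A}_c[s]\cdot h^s\big/(s+\lambda)\mathbb{A}_c[s]\cdot h^s,
\]
and let $e\in M_h$ be the class of $h^s$.

\begin{lemma}\label{lem-functional}
For general $\xi\in\CC^c$ there is a linear map $L\colon M_h\to\CC$ such that $L(e)=1$ and $L(\partial_iv)=\xi_iL(v)$ for all $i$ and $v$.
\end{lemma}

\begin{proof}
We first show that no nonzero $\Phi(\partial)\in\CC[\partial]$ kills $e$. Otherwise
\begin{equation}\label{eqn-torsion}
\Phi(\partial)h^s=(s+\lambda)Q(s)h^s
\end{equation}
for some $Q\in\mathbb{A}_c[s]$. The functions $|h|^{2s}$ continue to a meromorphic family of tempered distributions on $\CC^c$ \cite{Bernstein}. This family satisfies \eqref{eqn-torsion} for $\operatorname{Re}s\gg0$, hence for all $s$. Let $T(s)$ be its Fourier transform, normalized so that $\partial_i$ becomes multiplication by $\xi_i$. Then
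\begin{equation}\label{eqn-fourier}
\Phi(\xi)T(s)=(s+\lambda)\widehat Q(s)T(s),
\end{equation}
where $\widehat Q(s)$ is a differential operator, polynomial in $s$.

Suppose that $T(s)$ is not identically zero on the open set $\{\Phi\neq0\}$. By \eqref{eqn-fourier}, the leading Laurent coefficient at $s=-\lambda$ of its restriction is killed by the invertible function $\Phi$. This is absurd, so $T(s)$ is supported on $\{\Phi=0\}$.

For $0<s<1$ the functions $|h|^{2s}$ have uniform polynomial growth. So the orders of the distributions $T(s)$ are less than some fixed $k$, and $\Phi^kT(s)=0$. Transforming back and restricting to $\{h\neq0\}$ gives $\Phi(\partial)^kh^s=0$, identically in $s$. The coefficient of the highest power of $s$ shows that the top-degree part of $\Phi$ vanishes on the partial derivatives of $\log h$. This contradicts nondegeneracy.

Now filter $M_h=\mathbb{A}_c\cdot e$ by degree in $X$. The associated graded module is cyclic over the commutative ring $\CC[\partial][X]$. By generic freeness, $M_h$ becomes a free module after inverting one nonzero element of $\CC[\partial]$. We have shown that $e$ stays nonzero there. So for general $\xi$ its image in $M_h/\sum_i(\partial_i-\xi_i)M_h$ is nonzero. Take $L$ to be a functional on this quotient with $L(e)=1$.
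\end{proof}

\subsection{A formal Laplace integral}

Let $\mathcal{O}$ be the ring of convergent power series in $X_1,\dots,X_c,u_1,\dots,u_{n-c}$, and $\mathcal{D}$ its ring of differential operators. Let $m=\deg h$ and define $\epsilon$ by \eqref{eqn-epsilon}. Put
\[
M=\mathcal{D}[s]\cdot h^s\big/(s+\lambda)\mathcal{D}[s]\cdot h^s .
\]
By flatness, $M=\mathcal{O}\otimes_{\CC[X,u]}M'$, where $M'=M_h\otimes_\CC\CC[u]$.

Give each $X_i$ weight $2$, each $u_j$ weight $1$, and $e$ weight $0$. This grades $M'$. Fix $\xi$ as in Lemma \ref{lem-functional}, and consider $w\in\mathcal{O}$ of the form
\begin{equation}\label{eqn-w}
w=w_0+\rho,\qquad w_0=\sum_i\xi_iX_i+\tfrac12\sum_ju_j^2,
\end{equation}
where every monomial of $\rho$ has weight at least $3$. Let $\tau$ be a formal variable and $\vartheta=\frac12\tau^3\partial_\tau$. The next lemma gives an algebraic meaning to $\int v\exp(-w/\tau^2)\,dX\,du$.

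\begin{lemma}\label{lem-laplace}
There is a linear map $I\colon M\to\tau^{2\epsilon}\CC((\tau))$ such that, for all $v\in M$ and $\phi\in\mathcal{O}$:
\begin{enumerate}[label=(\alph*)]
\item $I(\partial_zv)=\tau^{-2}I\bigl(\tfrac{\partial w}{\partial z}v\bigr)$ for each coordinate $z$ among the $X_i$ and $u_j$;
\item $I(wv)=\vartheta I(v)$;
\item $I(\phi e)\in\phi(0)\tau^{2\epsilon}+\tau^{2\epsilon+1}\CC[[\tau]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $L$ to $M'$ by integrating polynomials in $u$ against the standard Gaussian probability measure on $\mathbb{R}^{n-c}$. Then $L(\partial_zv)=L(\frac{\partial w_0}{\partial z}v)$ for every coordinate $z$.

For $v\in M'$ of weight $k$, put $I_0(v)=\tau^{2\epsilon+k}L(v)$. For $\phi\in\mathcal{O}$ with weighted homogeneous parts $\phi_l$, put $I_0(\phi\otimes v)=\sum_lI_0(\phi_lv)$. This rule is balanced over $\CC[X,u]$, so it defines $I_0$ on $M$.

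We claim that $I_0$ satisfies (a) and (b) with $w_0$ in place of $w$. It suffices to check this on $v\in M'$ of weight $k$. The weight of $\frac{\partial w_0}{\partial z}v$ exceeds that of $\partial_zv$ by $2$, which gives (a). For (b), let $\omega_z$ be the weight of $z$. The operator $\sum_z\omega_zz\partial_z$ acts on $v$ by $k-2m\lambda$, and $\sum_z\omega_z=n+c$. Therefore
\[
(k+2\epsilon)I_0(v)=\sum_z\omega_zI_0(\partial_z(zv))=\tau^{-2}\sum_z\omega_zI_0\bigl(z\tfrac{\partial w_0}{\partial z}v\bigr)=2\tau^{-2}I_0(w_0v).
\]
Since $\vartheta I_0(v)=\frac12\tau^2(k+2\epsilon)I_0(v)$, the claim follows.

Now define
\[
I(v)=\sum_{j\geq0}\frac{(-1)^j}{j!}\tau^{-2j}I_0(\rho^jv).
\]
Each factor $\tau^{-2}\rho$ raises the lower bound on the order in $\tau$ by at least one. So the sum converges formally, and (c) holds. To get (a), use
\[
\rho^j\partial_zv=\partial_z(\rho^jv)-j\rho^{j-1}\tfrac{\partial\rho}{\partial z}v.
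\]
To get (b), use $\vartheta\tau^{-2j}=-j\tau^{-2(j-1)}$, which gives $\vartheta I(v)=I(w_0v)+I(\rho v)$.
\end{proof}

\subsection{Detecting the root}

\begin{proof}[Proof of Theorem \ref{thm-tangency}]
By Lemma \ref{lem-family}, the restrictions of $F$ to hyperplanes in some dense open set $\mathcal{U}\subset\check\PP^n$ share one Bernstein--Sato polynomial $b(s)$.

\emph{Choice of a pencil.} The hyperplanes containing the tangent space of $S$ at $p$ form the projectivized conormal space at $p$. Simple tangency is a nonempty open condition on them. So we may choose a simply tangent hyperplane $H_0$ whose conormal vector $\xi$ is general in the sense of Lemma \ref{lem-functional}. Choose also $H_\infty\in\mathcal{U}$ with $p\notin H_\infty$.

Take coordinates $[x_0:\dots:x_n]$ with $H_\infty=\{x_0=0\}$ and $H_0=\{x_n=0\}$. Put
\[
f_t(x_0,\dots,x_{n-1})=F(x_0,\dots,x_{n-1},tx_0).
\]
Then $b_{f_t}=b$ for all but finitely many $t$. On the chart $x_0=1$, use coordinates $y_i=x_i$ for $1\leq i<n$ and $w=x_n$, and let $G(y,w)=F(1,y,w)$.

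Near $p$, the function $G$ is a unit times $h(X)$. Rescaling $h$ by a constant and $X$ by an $m$-th root of the remaining unit, we arrange $G=h(X)$ without changing $dX$ at $p$. Rescale $x_n$ so that $dw=\sum\xi_i\,dX_i$ at $p$. The Morse lemma, applied to $w|_S$ in the variables $u$, puts $w$ in the form \eqref{eqn-w}. So Lemma \ref{lem-laplace} applies.

\emph{Dehomogenizing the functional equation.} Lemma \ref{lem-family} gives $q(t)b(s)f_t^s=P_tf_t^{s+1}$, with $0\neq q\in\CC[t]$. Write the monomials of $P_t$ with derivatives on the left. As $P_t$ has negative degree, each contains a derivative. Thus
\[
q(t)b(s)f_t^s=\sum_{i=0}^{n-1}\partial_i\tilde v_i,
\]
where each $\tilde v_i\in\mathbb{A}_n[t,s]\cdot f_t^s$ is homogeneous of degree $ds+1$ in $x$.

Suppose $\tilde v$ is homogeneous of degree $\kappa$, and let $v$ be its restriction to $x_0=1$. By Euler's relation, $\partial_0\tilde v$ restricts to
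\[
\kappa v-\sum_{i=1}^{n-1}y_i\partial_{y_i}v=(\kappa+n-1)v-\sum_{i=1}^{n-1}\partial_{y_i}(y_iv).
\]
Applying this repeatedly shows that the restrictions $v_i$ lie in $\mathbb{A}_{n-1}[t,s]\cdot G(y,t)^s$. Applying it to $\tilde v_0$, and renaming $t$ as $w$, gives
\[
q(w)b(s)G^s=(ds+n)v_0+\sum_{i=1}^{n-1}\partial_{y_i}(v_i-y_iv_0).
\]
Passing to germs at $p$ and reducing modulo $s+\lambda$, we obtain
\begin{equation}\label{eqn-exact}
b(-\lambda)\,q(w)\,e\in\sum_{i=1}^{n-1}\partial_{y_i}M .
\end{equation}

\emph{Integrating.} Write $dy\wedge dw=J\,dX\wedge du$, where $J$ is a unit, and put $\Lambda(v)=I(Jv)$. The vector field $\partial_{y_i}=\sum_z\theta_z\partial_z$ preserves $dy\wedge dw$, so $\sum_z\partial(J\theta_z)/\partial z=0$. Hence $J\partial_{y_i}v=\sum_z\partial_z(J\theta_zv)$. Lemma \ref{lem-laplace}(a) now yields
\[
\Lambda(\partial_{y_i}v)=\tau^{-2}\Lambda\bigl(\tfrac{\partial w}{\partial y_i}v\bigr)=0.
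\]
Apply $\Lambda$ to \eqref{eqn-exact} and use Lemma \ref{lem-laplace}(b). This gives
\[
b(-\lambda)\,q(\vartheta)\Lambda(e)=0.
\]
Let $q_jt^j$ be the lowest nonzero term of $q$. By Lemma \ref{lem-laplace}(c), the coefficient of $\tau^{2\epsilon+2j}$ in $q(\vartheta)\Lambda(e)$ is
\[
q_j\,J(p)\,\epsilon(\epsilon+1)\cdots(\epsilon+j-1).
\]
It is nonzero because $\epsilon>0$. Therefore $b(-\lambda)=0$.
\end{proof}

\section{Polar curves of locally conical hypersurfaces}

In this section $F$ is as in Theorem \ref{thm-stratum}, with divisor $D\subset\PP^n$.

\subsection{Strata and a general pencil}

By Definition \ref{def-conical}, the loci where $D$ has constant multiplicity are smooth. Call their connected components the \emph{strata}. These are finitely many locally closed subvarieties. Along a stratum $S$ the numbers $c$ and $m$ are constant. The form $h$ at $p\in S$ defines the tangent cone of $D$ on the normal space of $S$, so it varies algebraically with $p$.

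Let $\mathcal{N}_S$ be the variety of pairs $(p,H)$, where $p\in S$ and $H$ is a hyperplane containing the projective tangent space of $S$ at $p$. It has dimension $n-1$. Its fiber over $p$ is the space $\check\PP^{c-1}$ of conormal directions $[\xi]$.

We define a proper closed subset $B_p\subset\check\PP^{c-1}$ using the polar map $[X]\mapsto[dh(X)]$ on $\{h\neq0\}$.
\begin{itemize}
\item If $h$ is degenerate, $B_p$ is the closure of the image of this map.
\item If $h$ is nondegenerate, $B_p$ is the set of limits of $[dh(X)]$ as $[X]$ approaches $\{h=0\}$.
\end{itemize}
In the second case $B_p$ is the image of a proper closed subset of the closure of the graph. That closure is irreducible of dimension $c-1$, so $B_p$ is indeed proper.

\begin{lemma}\label{lem-pencil}
Let $\ell\subset\check\PP^n$ be a general line. For every stratum $S$ and every $(p,H)\in\mathcal{N}_S$ with $H\in\ell$, the hyperplane $H$ is simply tangent to $S$ at $p$, and its conormal direction is not in $B_p$.
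\end{lemma}

\begin{proof}
The pairs whose conormal direction lies in $B_p$ form a constructible set of dimension at most $n-2$. Next, the kernel of the differential of $\mathcal{N}_S\to\check\PP^n$ at $(p,H)$ is the kernel of the Hessian of a local equation of $H$ restricted to $S$. So this differential has rank at most $n-2$ at every non-simple tangency. By generic smoothness, these tangencies have an image of dimension at most $n-2$. A general line misses the images of both sets.
\end{proof}

\subsection{The Hessian along the polar curve}

The morphism $\gamma\colon\PP^n\setminus D\to\check\PP^n$, $x\mapsto[dF(x)]$, is dominant. Put
\[
R=\det\Hess(\log F).
\]
This is a nonzero homogeneous rational function of degree $-2(n+1)$, regular off $\{F=0\}$. For a general line $\ell$, the set $\gamma^{-1}(\ell)$ is nonempty. By \cite{Kleiman} it has pure dimension one and meets $\{R=0\}$ in finitely many points.

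Let $C$ be the normalization of its closure in $\PP^n$, and let $\delta>0$ be the degree of that closure. Regard $F$ and $R$ as rational sections of $\mathcal{O}(d)$ and $\mathcal{O}(-2n-2)$ on $C$. Then
\begin{equation}\label{eqn-degrees}
\sum_{z\in C}\ord_zF=d\delta,\qquad\sum_{z\in C}\ord_zR=-2(n+1)\delta.
\end{equation}

\begin{lemma}\label{lem-branch}
Let $z\in C$ lie over a point $p\in D$ with data $h,c,m,S$. Then $h$ is nondegenerate, and some hyperplane is simply tangent to $S$ at $p$. Moreover, there is an integer $a\geq1$ with
\[
\ord_zF=am\qquad\text{and}\qquad\ord_zR\geq-a(n+c).
\]
\end{lemma}

\begin{proof}
Work in an affine chart $x_0=1$ containing $p$, and let $G$ be the restriction of $F$ to it. Choose local coordinates $(X,u)$ with $G=h(X)$. Parametrize the branch at $z$ by $x(\sigma)$, and write $X(x(\sigma))=\sigma^aX^0+\cdots$ with $X^0\neq0$.

In this chart, $\gamma(x)$ is the hyperplane
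\[
\{y\ :\ dG_x(y-x)+(\deg F)\,G(x)=0\}.
\]
Euler's relation for $h$ gives $|G|=O(\|X\|\,\|dG\|)$. Divide the equation by $\|dG_x\|$ and let $\sigma\to0$. The limit is a hyperplane $H\in\ell$ with $(p,H)\in\mathcal{N}_S$. Its conormal direction is $\lim[dh(X(x(\sigma)))]$.

By Lemma \ref{lem-pencil}, the tangency is simple and this direction is not in $B_p$. The definition of $B_p$ then forces $h$ to be nondegenerate and $h(X^0)\neq0$. In particular $\ord_zF=am$.

On the cone over the chart, use coordinates $(x_0,X,u)$, with $X$ and $u$ homogeneous of degree zero. Then
\[
\phi:=\log F=(\deg F)\log x_0+\log h(X).
\]
Compute $\Hess\phi$ in the frame formed by the $\partial_{X_i}$, the $\partial_{u_j}$, and the Euler field $E=x_0\partial_{x_0}$. With $\nabla$ the flat connection of $\CC^{n+1}$,
\[
\Hess\phi(\theta,\theta')=\theta\theta'\phi-(\nabla_\theta\theta')\phi .
\]
Since $h(X^0)\neq0$, the first derivatives of $\phi$ are $O(\sigma^{-a})$ along the branch. So the entries indexed by two $X$-directions are $O(\sigma^{-2a})$, and all other entries are $O(\sigma^{-a})$. In addition, homogeneity gives $\Hess\phi(E,\theta)=-\theta\phi$. This is bounded for $\theta=\partial_{u_j}$ and for $\theta=E$.

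Attach the numbers $1$, $\frac12$ and $0$ to $\partial_{X_i}$, $\partial_{u_j}$ and $E$ respectively. The pole order of each entry is then at most $a$ times the sum of the numbers attached to its row and column. So the determinant has a pole of order at most
\[
2a\bigl(c+\tfrac12(n-c)\bigr)=a(n+c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stratum}]
Let $z$ run over the points of $C$ above $D$, with data $a_z,c_z,m_z$. At all other points of $C$, the section $R$ is regular and $F$ is nonzero. So \eqref{eqn-degrees} and Lemma \ref{lem-branch} give
\[
\sum_za_z(n+c_z)\ \geq\ 2(n+1)\delta\ =\ \frac{2(n+1)}{d}\sum_za_zm_z.
\]
The sums are nonempty because $\delta>0$. Hence $(n+c_z)/2\geq m_z(n+1)/d$ for some $z$. This says $\epsilon\geq m_z/d$. Lemma \ref{lem-branch} supplies the other hypotheses of Theorem \ref{thm-tangency}.
\end{proof}

\section{Theorem \ref{thm-main} and Theorem \ref{thm-det}}

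\subsection{Theorem \ref{thm-main}}

\begin{proof}
By Proposition \ref{prop-criterion}, it suffices to find the root. By Lemma \ref{lem-family}, the polynomial $b_{F|_V}$ is constant on a dense open set $\mathcal{U}$ of $n$-dimensional subspaces. Either hypothesis forces $\dim W>n$.

Let $V'\subset W$ be general of dimension $n+1$, and put $F'=F|_{V'}$. Since the flag variety is irreducible, a general hyperplane of $V'$ belongs to $\mathcal{U}$. So we need only check that Theorem \ref{thm-tangency} applies to $F'$.

\emph{Case (a).} Choose $x$ with $F(x)\neq0$ at which $\Hess F$ has rank greater than $n$. We have $\Hess_xF(x,x)=d(d-1)F(x)\neq0$. So $x$ lies in an $(n+1)$-dimensional subspace on which $\Hess_xF$ is nondegenerate. By openness, $\det\Hess F'\neq0$ for general $V'$.

The general space $\PP(V')$ misses the excluded closed subset and is transverse to the strata outside it. At each point, the coordinates $X_i$ therefore restrict to part of a coordinate system on $\PP(V')$. So the divisor of $F'$ is locally conical, and Theorem \ref{thm-stratum} finishes this case.

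\emph{Case (b).} Let $Y$ be the given component and $m$ its multiplicity in $D$. The dual variety of $Y$ is the closure of the image of its Gauss map. So at a general point, the second fundamental form of $Y$ has rank at least $n-1$. Its restriction to a general $(n-1)$-dimensional tangent subspace is nondegenerate.

Thus a general point $p$ of $S=Y\cap\PP(V')$ has a simply tangent hyperplane in $\PP(V')$. This point is conical, with $c=1$ and nondegenerate form $h=X_1^m$. As $Y$ is not a hyperplane, $2m\leq d$. Hence
\[
\epsilon=\frac{n+1}{2}-\frac{mn}{d}\geq\frac12.\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm-det}}

Let $\Delta_k$ be the determinant of a generic symmetric or square $k\times k$ matrix, or the Pfaffian of a generic skew-symmetric $2k\times2k$ matrix. Put $\beta=1,2,4$ respectively. In the skew case, corank will mean half the dimension of the kernel. We recall four classical facts.
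\begin{enumerate}[label=(\roman*)]
\item Near a matrix of corank $j$, the function $\Delta_k$ is a unit times $\Delta_j$ evaluated on a Schur complement. The entries of that complement are part of a coordinate system.
\item The form $\Delta_k$ is nondegenerate, because $d\log\Delta_k$ is matrix inversion up to a linear isomorphism.
\item Blowing up the rank loci in order of increasing dimension gives an embedded resolution \cite{Thaddeus}. It has one divisor $E_j$ for each $1\leq j\leq k$, with image the locus of corank at least $j$. By (i), its numerical data are $N_j=j$ and $\nu_j=j+\beta j(j-1)/2$.
\item We have $b_{\Delta_k}(s)=\prod_{j=1}^k\bigl(s+1+\beta(j-1)/2\bigr)$, see \cite{Kimura, Gyoja}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-det}]
Let $W$ be the direct sum of the relevant matrix spaces, and $F=\prod_i\Delta_{k_i}^{a_i}$ on $W$. Our polynomial $f$ is the pullback of $F$ along a general linear map $\CC^n\to W$.

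The product of the resolutions in (iii) is an embedded resolution for $F$. Consider its divisor coming from $E_j$ in the $i$-th factor. The candidate pole of this divisor is $-\nu_j/(a_iN_j)$.

Let $p$ be any point of its image. Arbitrarily near $p$ there are points where the $i$-th matrix has corank exactly $j$ and the other matrices are invertible. By (i), (iv) and Remark \ref{rmk-facts}, the candidate pole is a root of the local Bernstein--Sato polynomial at those points, hence of $b_{F,p}$. Formula \eqref{eqn-zeta} now shows that $F$ satisfies the conjecture along every locally closed subset of $W$.

If $n\geq\dim W$, then $f$ is $F$ with extra variables, and the same argument applies to $f$. The case $n=1$ is immediate. Suppose $2\leq n<\dim W$. By (i), the divisor of $F$ is locally conical. By (ii), the block diagonal matrix $\Hess(\log F)$ is generically invertible, so $\det\Hess F\neq0$. Theorem \ref{thm-main}(a) completes the proof.
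\end{proof}

\begin{remark}
The rank condition in Theorem \ref{thm-main}(a) cannot be relaxed. Take $F=x_1^2x_2\cdots x_n$, viewed as a form in $n+1$ variables. Its divisor is locally conical and its Hessian has rank $n$. A general hyperplane section is the same monomial. Its roots are $-\frac12$ and $-1$, and neither equals $-n/(n+1)$ for $n\geq2$.

We do not know whether the conical hypothesis in (a) can be dropped. Nor does our method apply to a prescribed hyperplane section, since \eqref{eqn-exact} comes from a whole pencil.
\end{remark}

\end{document}
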